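\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title[Unreliable Networks with Any Number of Copies]{Unreliable Stochastic Networks with Any Number of Copies: Mean-Field Limit and Exact Rate of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Networks with Failures; Propagation of Chaos; Random Trees; Extinction Times}

\begin{document}

\begin{abstract}
Files are stored on $N$ servers which fail at random. Each server spends a fixed bandwidth on copying its files elsewhere, up to $d$ copies per file. Aghajani, Robert and Sun obtained the mean-field limit of this network for $d=2$, and a lower bound on its rate of decay. They left open the limit for $d\ge3$ and the optimality of their bound.

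We settle both questions. For every $d$, the trajectories of $p$ servers on the whole half-line are close in total variation to independent copies of a process built on a random tree, if and only if $p=o(\sqrt N)$. For uniformly placed files the error is of exact order $\min(1,p^2/N)$, and the limit is not Markovian when $d\ge3$. The number of surviving files per server is asymptotic to $c_*e^{-\theta t}$, where $c_*>0$ and $\theta$ is the exponent of Aghajani, Robert and Sun. The last file is lost at time $(\log(c_*N)+G_N)/\theta$, where $G_N$ converges to a Gumbel variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider $N$ servers which store about $\beta N$ files, each with $d$ copies at time $0$. A server crashes at rate $\mu$ and comes back empty. It also has a bandwidth $\lambda$, which it uses to copy onto other servers those of its files that have fewer than $d$ copies, starting with the ones that have the fewest. A file whose last copy is erased cannot be recovered, so every file is eventually lost. This paper describes how this happens when $N$ is large.

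\subsection{Global and Local Duplication Capacity}
When the bandwidths are pooled and copies are lost independently, the numbers of files with $0,\ldots,d$ copies form a Markov process. Feuillet and Robert~\cite{FR} and Sun et al.~\cite{SFR} analyzed this case, in which losses occur on the time scale $N^{d-1}$ if the capacity is large enough. Sun et al.~\cite{SSMRS} compared placement policies in a model with instantaneous repairs.

The model with local bandwidth and simultaneous losses is due to Aghajani et al.~\cite{ARS}. They describe server $i$ by the vector $R_i^N(t)\in\N^d$ whose $k$th coordinate counts its files with $k$ copies. For $d=2$ their main theorem gives the convergence in distribution, without a rate, to a nonlinear Markov process. For general $d$ they study a dominating system in which the bandwidth is not shared. It bounds the asymptotic number of surviving files per server by $Ce^{-\theta t}$, where
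\[
\theta=\mu\,\kappa_d^+(\rho),\qquad \rho=\lambda/\mu,
\]
and $-\kappa_d^+(\rho)$ is the largest eigenvalue of a $d{\times}d$ matrix. Two problems are left open in~\cite{ARS}: the limit of the actual network for $d\ge3$, and the optimality of $\theta$, even for $d=2$. We know of no later progress on either.

\subsection{A Mean-Field Limit for Any Number of Copies}
If $d\ge3$, a file of server $i$ can be duplicated by another server $j$. The rate depends on the other files of $j$, hence on the servers that hold these files, and so on. We construct a limit $(\overline R(t))$ on a random tree of servers and files, and prove that a finite part of the tree determines it for all times.

Let $\delta_{N,p}$ be the total variation distance between the trajectories on $[0,+\infty)$ of $p\ge2$ servers and $p$ independent copies of $(\overline R(t))$. For uniformly placed files, Theorem~\ref{MF} gives
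\begin{equation}\label{intro1}
c\left(1\wedge\frac{p^2}{N}\right)\le\delta_{N,p}\le C\,\frac{p^2}{N}.
\end{equation}
The same holds if the servers start with i.i.d.\ numbers of files having a third moment. With only the second moment assumed in~\cite{ARS}, our upper bound is $Cp/\sqrt N$. The rate and the infinite horizon are new also for $d=2$. Theorem~\ref{NM} shows that for $d\ge3$ and uniformly placed files the limit is not a Markov process. The theorem of~\cite{ARS} therefore does not extend in its original form, as its authors suspected.

Trees of past interactions were used by Graham and M\'el\'eard~\cite{GM} to obtain total variation bounds on finite time intervals. Limits on random trees for processes on sparse graphs are studied by Lacker et al.~\cite{LRW} and by Ganguly and Ramanan~\cite{GR}. We follow these ideas. Two additions make the infinite horizon possible. The life of a file is enclosed in a busy period of an $M/M/\infty$ queue, whatever the servers decide. The network is then compared with the tree through a one-sided bound on a likelihood ratio.

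\subsection{Rate of Decay and Lifetime of the Network}
Let $L^N(t)$ be the number of files alive at time $t$. Theorem~\ref{Decay} provides a constant $c_*>0$ such that
\[
\E\left(L^N(t)\right)\sim c_*Ne^{-\theta t}
\]
when $N$ and $t$ go to infinity in any manner. The exponent of~\cite{ARS} is thus exact for all $d$, $\lambda$, $\mu$ and $\beta$. If $T_N$ is the time of loss of the last file, Theorem~\ref{Gumbel} gives
\[
\lim_{N\to+\infty}\P\left(\theta T_N-\log(c_*N)\le x\right)=\exp\left(-e^{-x}\right).
\]
These results hold for a whole class of policies that never leave the bandwidth idle. The choice of a policy in this class can change $c_*$ but not $\theta$.

The proof of the Gumbel limit follows a known scheme, a deterministic phase followed by a phase of independent individuals. See Barbour et al.~\cite{BHKK} and Brightwell et al.~\cite{BHL} for finite-dimensional Markov processes.

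\subsection*{Outline of the Paper}
Section~\ref{Mod-sec} constructs the network from Poisson processes. Section~\ref{Tree-sec} defines the tree and the asymptotic process. Section~\ref{MF-sec} proves the mean-field theorem. Section~\ref{Decay-sec} is devoted to the decay and to the loss of the last files. Section~\ref{NM-sec} shows that the Markov property fails for $d\ge3$.

\section{The Stochastic Model}\label{Mod-sec}
Fix $d\ge2$ and $\lambda,\mu>0$. Let ${\cal A}_f(t)\subset\{1,\ldots,N\}$ be the set of servers that hold file $f$ at time $t$, and $c_f(t)$ its cardinality. Then
\[
R^N_{i,k}(t)=\sum_f\ind{i\in{\cal A}_f(t),\,c_f(t)=k},\qquad 1\le k\le d.
\]

\begin{assumption}[Initial State]\label{Init}
Server $i$ \emph{owns} $A_i$ files. Independently, each file has a copy on its owner and on $d-1$ distinct other servers chosen uniformly. One of the following holds.
\begin{itemize}
\item[(a)] The $A_i$ are independent copies of a variable $A$ with $\beta=\E(A)>0$ and $\E(A^2)<+\infty$.
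\item[(b)] There are $\lfloor\beta N\rfloor$ files, $\beta>0$, whose owners are independent and uniform. In this case $A$ denotes a Poisson variable with mean $\beta$.
\end{itemize}
\end{assumption}
Case (a) is the initial state used in~\cite{ARS} for $d=2$. Case (b) is the uniform placement used there for general $d$. Throughout, $N$ is large enough, and $C$, $c$, $\eps$ are positive constants that depend only on the parameters of the model other than $N$. They may change from line to line.

\subsection*{Transitions}
At rate $\mu$, server $i$ is removed from all the sets ${\cal A}_f$. At rate $\lambda\pi_{i,f}$, server $i\in{\cal A}_f$ copies $f$ onto a uniform server outside ${\cal A}_f$. Here $\pi_{i,f}=\pi(c_f,R_i^N)$, where the \emph{policy} $\pi$ is a nonnegative function such that
\[
\pi(d,r)=0,\qquad \sum_{k<d}r_k\pi(k,r)=1\quad\text{if } r_1+\cdots+r_{d-1}>0.
\]
In particular,
\begin{equation}\label{pol}
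0\le\pi_{i,f}\le1,\quad\text{and }\pi_{i,f}=1\text{ if $c_f<d$ and $f$ is the only file on $i$.}
\end{equation}
The \emph{priority policy} of~\cite{ARS} has $\pi(k,r)=1/r_k$ if $k=\min\{j:r_j>0\}<d$, and $\pi(k,r)=0$ otherwise. The policy is arbitrary until Section~\ref{NM-sec}.

\subsection*{A Construction with Poisson Processes}
The failure times of server $i$ form a Poisson process $\omega_i$ with rate $\mu$, its \emph{clock}. The first point of a clock $\omega$ after time $s$ is denoted by $D_\omega(s)$.

Let $a=2d\lambda$. Each file has a sequence of \emph{slots} $k\ge1$, with a time $s_k$ and a label $\ell_k$. The first $d$ slots have time $0$. The label $\ell_1$ is the owner, and $\ell_2,\ldots,\ell_d$ are the other initial holders in random order. The slots $k>d$ are called \emph{attempts}. Their times form a Poisson process with rate $a$, their labels are uniform on $\{1,\ldots,N\}$, and they carry marks $u_k$ uniform on $[0,a]$. All these variables are independent. Attempt $k$ of $f$ creates a copy on $\ell_k$ if, just before $s_k$,
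\begin{equation}\label{rule}
\ell_k\notin{\cal A}_f\quad\text{and}\quad u_k<\lambda\,\frac{N}{N-c_f}\sum_{i\in{\cal A}_f}\pi_{i,f}.
\end{equation}
The threshold is at most $a$ when $N\ge2d$, so this gives the required rates.

The \emph{interval} of slot $k$ is $[s_k,D_{\omega_{\ell_k}}(s_k))$. Let $\zeta$ be the first time that belongs to no interval of the file, and $M$ the number of slots with $s_k<\zeta$. These $M$ slots are called \emph{live}. A copy exists only during the interval of the slot that created it. Hence the file is lost by time $\zeta$, and only its live slots can have an effect. Note that $\zeta$ and $M$ depend neither on the policy nor on the other files.

\section{An Asymptotic Process on a Random Tree}\label{Tree-sec}
\subsection*{The Tree}
When $N$ is large, the live slots of a file are likely to lie on distinct servers. Accordingly, let $\bP$ be the law of a file whose slots have independent clocks $\omega^1,\omega^2,\ldots$ in place of the $\omega_{\ell_k}$. The number $J(t)$ of intervals containing $t$ is then an $M/M/\infty$ queue with arrival rate $a$ and service rate $\mu$, started at $d$, and $\zeta$ is its hitting time of $0$.

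The passage time of this queue from $n$ to $n-1$ is stochastically smaller than a busy period, which has moments of all orders. See Chapter~6 of Robert~\cite{Rob}. Thus $\zeta$ and $M$ have moments of all orders. If $\psi(n)$ is the mean hitting time of $0$ from $n$ and $\Delta\psi(n)=\psi(n)-\psi(n-1)$, then for $n\ge1$
\begin{equation}\label{psi}
0\le\Delta\psi(n)\le\psi(1),\qquad a\Delta\psi(n+1)-\mu n\Delta\psi(n)=-1.
\end{equation}
Let $\bP_{k,\omega}$ be the law obtained by replacing $\omega^k$ with a given clock $\omega$. The event $\{M\ge k\}$ does not involve $\omega^k$. Therefore, for every $\omega$,
\begin{equation}\label{chi}
\beta\sum_{k\ge2}\bP_{k,\omega}(M\ge k)=\beta\,\bE(M-1)=\beta(d-1+a\psi(d))=:\chi.
\end{equation}

The tree has alternate generations of servers and files. Each server $v$ carries a clock $\omega_v$ and a number $A_v$. For the root these are a Poisson process and an independent copy of $A$. Independently of the rest, the children of $v$ are the following files.
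\begin{itemize}
\item \emph{Owned files.} There are $A_v$ of them, or $A_v-1$ if $v$ owns its parent. They are independent with law $\bP_{1,\omega_v}$, and their first slot is on $v$.
\item \emph{Foreign files.} For each $k\ge2$ there is a Poisson process of files with intensity $\beta\,\bP_{k,\omega_v}(\,\cdot\cap\{M\ge k\})$, whose $k$th slot is on $v$.
\end{itemize}
Every other live slot $j$ of such a file lies on a new server $w$, a child of the file, with clock $\omega^j$. If $j\ge2$, then $A_w$ is an independent copy of $A$. If $j=1$, then $w$ owns the file and $A_w$ is an independent copy of $\widehat A$, where $\P(\widehat A=n)=n\P(A=n)/\beta$. By~\eqref{chi}, the number of foreign files of a server is Poisson with mean $\chi$.

On a finite part of the tree one can run the dynamics of Section~\ref{Mod-sec}. The \emph{limit rule} is Rule~\eqref{rule} without the factor $N/(N-c_f)$.

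\subsection*{The Cluster of the Root}
To decide an attempt at time $s$ one needs the neighboring files only before $s$. This leads to the following definition. The root is \emph{open}, with \emph{horizon} $+\infty$. Let $v$ be an open server with horizon $t_v$. Each child $g$ of $v$ belongs to the cluster, with horizon $t_g=t_v$, and the children of $g$ belong to it too. If $g$ has a live attempt strictly before $t_g$, its children are open, and their horizon is the time of the last such attempt. Otherwise they are leaves of the cluster.

We denote by ${\cal C}$ the union of the clusters of $p$ independent trees, and measure its size by
\begin{equation}\label{K}
K=p+\sum_{\text{files }g\in{\cal C}}(1+\zeta_g)\sum_{w\text{ child of }g}(1+A_w).
\end{equation}
This is a sum of $p$ i.i.d.\ variables.

\begin{lemma}\label{Loc}
Suppose that a finite system of servers and files contains ${\cal C}$, and that no file outside ${\cal C}$ has a live slot on an open server. Run the same rule, either~\eqref{rule} or the limit rule, on this system and on ${\cal C}$ alone. Then each file $g$ of ${\cal C}$ has the same trajectory on $[0,t_g)$ in both. In particular the roots have the same states at all times.
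\end{lemma}
\begin{proof}
Otherwise let $s$ be the first time at which the trajectories of some $g$ with $t_g>s$ differ. It is the time of a live attempt of $g$. All the servers of $g$ are then open, with horizons at least $s$. Every file with a live slot on one of them is therefore in ${\cal C}$, with horizon at least $s$. These files have the same trajectories on $[0,s)$, so the attempt has the same outcome in both systems, a contradiction.
\end{proof}

\begin{theorem}[Asymptotic Process]\label{Tree}
One has $\E(K)<+\infty$, and $\E(K^2)<+\infty$ if $\E(A^3)<+\infty$. If the limit rule is run on the first $n$ generations of servers of a tree, then almost surely the trajectory on $\R_+$ of the state of the root does not depend on $n$ for large $n$. This trajectory is denoted by $(\overline R(t))$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{Loc}. Take $p=1$, and $q\in\{1,2\}$ with $\E(A^{q+1})<+\infty$, so that $A$ and $\widehat A$ are in $L^q$.

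\emph{Step 1: one file.} Set
\[
G(\omega)=\sup_{s\ge0}\frac{1+D_\omega(s)}{1+s},\qquad \Xi=\sup_{t\ge0}\frac{\#\{j:s_j\le t\}}{1+t}.
\]
The variable $\Xi$ has moments of all orders. So does $G$ for a Poisson clock $0=\sigma_0<\sigma_1<\cdots$, because $(G-1)^r\le\sum_n(\sigma_{n+1}-\sigma_n)^r(1+\sigma_n)^{-r}$, which is integrable for $r>1$.

Under $\bP_{k,\omega}$ the interval of slot $k$ ends at $\sigma=D_\omega(s_k)\le G(\omega)(1+s_k)$. Hence $\zeta$ is at most the first zero after $\sigma$ of the queue $J$ built with the original clocks. Moreover $\sigma$ is a stopping time, $J(\sigma)\le\Xi(1+\sigma)$ and $M\le\Xi(1+\zeta)$. The strong Markov property gives, for every $r\ge1$,
\begin{equation}\label{one}
\|1+\zeta\|_r+\|M\|_r\le C_r\,kG(\omega)\quad\text{under }\bP_{k,\omega}.
\end{equation}

\emph{Step 2: one generation.} For a server $v$ and a file $g$, set
\[
W_v=(1+A_v)G(\omega_v)^4,\qquad Y_g=(1+\zeta_g)\sum_{w\text{ child of }g}W_w.
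\]
For an interval $I$, let $E_g(I)$ be the event that $g$ has a live attempt in $I$, and let $\eta(I)=\min(1,|I|,1/\inf I)$. The attempts have rate $a$, and $E_g(I)$ implies $\zeta\ge\inf I$. Thus~\eqref{one} gives $\bP_{k,\omega}(E_g(I))\le CkG(\omega)\eta(I)$.

Given the times and the clocks of a file with law $\bP_{k,\omega}$, the $L^q$ norm of $Y_g$ is at most
\[
C(1+\zeta)M^2\sum_{j\ne k}j^{-2}G(\omega^j)^4.
\]
By~\eqref{one}, the $L^r$ norm of this expression is at most $C_r(kG(\omega))^3$. H\"older's inequality with three equal exponents yields
\[
\bE_{k,\omega}\left(Y_g^q;\,M\ge k,\,E_g(I)\right)\le Ck^7\,\bP(M\ge k)^{1/3}\,G(\omega)^{4q}\,\eta(I)^{1/3}.
\]
The right-hand side is summable in $k$, and the bound also holds with $1$ in place of $q$. We use Minkowski's inequality for the owned files, and the formulas for the mean and the variance of a Poisson sum for the foreign files. Conditionally on $(\omega_v,A_v)$, we get for some $C_0\ge1$
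\begin{equation}\label{gen}
\Big\|\sum_{g\text{ child of }v}Y_g\mathbf 1_{E_g(I)}\Big\|_q\le C_0\eta(I)^{1/6}W_v,\qquad
\Big\|\sum_{g\text{ child of }v}Y_g\Big\|_q\le C_0W_v.
\end{equation}
The second bound comes from the same computation without $E_g(I)$.

\emph{Step 3: contraction.} Cut $(0,+\infty]$ into finitely many consecutive intervals $I_1,I_2,\ldots$ with $C_0\eta(I_j)^{1/6}\le1/4$, and let $\varphi=(4C_0)^j$ on $I_j$. Let $v$ be open with $t_v\in I_j$. The horizon of an open grandchild $w$ of $v$ is smaller than $t_v$, and it is the time of a live attempt of the parent of $w$. Hence
\[
\sum_{w}W_w\varphi(t_w)\le(4C_0)^j\sum_gY_g\mathbf 1_{E_g(I_j)}+(4C_0)^{j-1}\sum_gY_g.
\]
By~\eqref{gen}, the conditional $L^q$ norm of this sum is at most $W_v\varphi(t_v)/2$. Let $Z_n$ be the sum of $W_v\varphi(t_v)$ over the open servers of generation $n$. Minkowski's inequality, conditionally on this generation, gives $\|Z_{n+1}\|_q\le\|Z_n\|_q/2$. Since $K\le1+\sum_{g\in{\cal C}}Y_g$, the second bound of~\eqref{gen} gives $\|K\|_q\le1+C_0\sum_n\|Z_n\|_q<+\infty$.
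\end{proof}

The process $(\overline R(t))$ has finitely many jumps. They occur at failure times or at attempts, so a fixed $t$ is almost surely not a jump time.

\section{Mean-Field Limit}\label{MF-sec}
Recall that $\delta_{N,p}$ is the total variation distance on ${\cal D}(\R_+,\N^d)^p$ between the law of $(R_1^N,\ldots,R_p^N)$ and that of $p$ independent copies of $\overline R$.

\begin{theorem}[Mean-Field Convergence]\label{MF}
Under Assumption~\ref{Init}, for $2\le p\le N$,
\[
c\left(1\wedge\frac{p^2}N\right)\le\delta_{N,p}\le C\frac{p}{\sqrt N}.
\]
If $\E(A^3)<+\infty$, in particular in case \textup{(b)}, then $\delta_{N,p}\le Cp^2/N$. In all cases, for every bounded function $\phi$ on $\N^d$, in probability,
\begin{equation}\label{LLN}
\lim_{N\to+\infty}\ \sup_{t\ge0}\left|\frac1N\sum_{i=1}^N\phi\left(R_i^N(t)\right)-\E\left(\phi(\overline R(t))\right)\right|=0.
\end{equation}
\end{theorem}
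For $d=2$, Theorem~2 of~\cite{ARS} then identifies $(\overline R(t))$ with the McKean--Vlasov process of that paper.

\subsection{Clusters in the Finite Network}
Let $V$ be the set of servers of ${\cal C}$, and $S\subset V$ the set of open ones. For $v\in V$, let $\tau_v$ be the last endpoint of the intervals of the live slots that files of ${\cal C}$ have on $v$, with $\tau_v=0$ if there is none. The interval of a live slot of $g$ ends by time $\zeta_g$, and every file has a child. So~\eqref{K} gives
\begin{equation}\label{sizes}
|V|\le K,\quad\sum_{v\in V}A_v\le2K,\quad\sum_{v\in V}\tau_v\le2K,\quad\sum_{v\in V\setminus S}A_v(1+\tau_v)\le K.
\end{equation}

A \emph{configuration} $\mathbf c$ is a possible finite value of ${\cal C}$, of which we record only the forest, the indices and times of the live slots, the numbers $A_v$, and each clock $\omega_v$ on $[0,\tau_v]$. The marks are not recorded. The quantities $V$, $S$ and $K$ are functions of $\mathbf c$.

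A \emph{realization} of $\mathbf c$ in the network is a family of distinct servers and distinct files with these data, the roots being $1,\ldots,p$. It is \emph{closed} if no other file has a live slot on $S$. The network has at most one closed realization of any configuration, since the rule defining the cluster recovers it from the roots. Realizations in the $p$ trees are defined in the same way, and ${\cal C}$ is the closed one.

\begin{prop}\label{Dom}
For every measurable set ${\cal B}$ of configurations, the network contains a closed realization of an element of ${\cal B}$ with probability at least
\[
\E\left((1-CK^2/N)^+;\ {\cal C}\in{\cal B}\right).
\]
\end{prop}

Let $\mathfrak m_N(\mathrm d\mathbf c)$ and $\mathfrak m(\mathrm d\mathbf c)$ be the mean numbers of realizations in the network and in the trees. We use the Mecke formula, Theorem~4.4 of~\cite{LP}: for a Poisson process, the mean measure of the $n$-tuples of distinct points is the $n$th power of the intensity, and given such a tuple the other points have the law of the original process. Applied to the foreign files of the open servers, it gives
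\begin{equation}\label{lawC}
\P({\cal C}\in\mathrm d\mathbf c)=e^{-\chi|S|}\,\mathfrak m(\mathrm d\mathbf c).
\end{equation}
Proposition~\ref{Dom} follows from~\eqref{lawC} and the next two lemmas. In their proofs we may assume that $K^2/N$ is smaller than a suitable constant.

\subsection{Counting the Realizations}
\begin{lemma}\label{Count}
$\mathfrak m_N(\mathrm d\mathbf c)\ge(1-CK^2/N)^+\,\mathfrak m(\mathrm d\mathbf c)$.
\end{lemma}
\begin{proof}
List the owned children of each open server in their own order, and the foreign ones in all possible orders. This multiplies both counts by the same product of factorials. In the trees, the mean count is then the product of three factors:
\begin{enumerate}
\item the laws of the clocks of $V$ and of the slot times of the files, restricted to the event that the live slots are those of $\mathbf c$;
\item the product of the $\P(A=A_v)$, $v\in V$;
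\item the product of the $A_w$ over the servers $w$ that own their parent.
\end{enumerate}
Indeed a foreign file with owner $w$ contributes $\beta\,\P(\widehat A=A_w)=A_w\P(A=A_w)$.

In the network, first choose the servers. They are distinct, so the first factor is unchanged. So is the third, which now counts the choices of the parent of $w$ among the files owned by $w$. The second becomes the probability that the chosen servers own the prescribed numbers of files. There are $(N-p)\cdots(N-|V|+1)$ choices of the servers. The live slots have the prescribed labels with probability at least
\[
\prod_gN^{-(M_g-1)}=N^{-(|V|-p)}.
\]
The product of these last two quantities is at least $1-|V|^2/N$.

In case (a) the second factor is unchanged. In case (b), with $F=\lfloor\beta N\rfloor$ and $n=\sum_vA_v\le2K$, it is multiplied by
\[
\frac{F(F-1)\cdots(F-n+1)}{(\beta N)^n}\,e^{\beta|V|}\left(1-\frac{|V|}N\right)^{F-n}\ge1-C\frac{K^2}N.\qedhere
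\]
\end{proof}

\subsection{The Other Files}
The other files are dependent, because their live slots are defined by the same clocks. Only a lower bound is needed, and Jensen's inequality provides it.

\begin{lemma}\label{Void}
Given that specified servers and files of the network form a realization of $\mathbf c$, it is closed with probability at least $e^{-\chi|S|}(1-CK^2/N)$.
\end{lemma}
\begin{proof}
Set $\tau_i=0$ for $i\notin V$. Under the conditioning, the clocks after the times $\tau_i$ are independent Poisson processes, by the strong Markov property. The slots of the other files keep their law. These files are owned by servers outside $S$, and the mean number of those owned outside $V$ is at most $\beta N$.

Let $\P'$ be the same conditional law, except that the labels $\ell_k$, $k\ge2$, of the other files are drawn outside $S$. For each label that avoids $S$, the ratio of its probabilities under $\P$ and $\P'$ is at least $1-|S|/(N-d)$. Given the times and the clocks, $M_f$ is a stopping time for the labels of $f$. The probability to be bounded is therefore at least
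\begin{equation}\label{jensen}
\E'\left[\left(1-\frac{|S|}{N-d}\right)^{\Sigma}\right]\ge\left(1-\frac{|S|}{N-d}\right)^{\E'(\Sigma)},\qquad\Sigma=\sum_{\text{other }f}(M_f-1).
\end{equation}

Fix another file $f$, with owner $i$. Then $\E'(M_f-1)=d-1+a\E'(\zeta_f)$. Suppress the failures of each $v\in V$ during $[0,\tau_v]$, which can only increase $\zeta_f$. Let $B(t)$ be the set of labels of the slots of $f$ whose interval contains $t$, and
\[
U(t)=\psi(|B(t)|)+\mu\psi(1)\sum_{v\in B(t)}(\tau_v-t)^+.
\]
Suppose that $|B(t)|=n\ge1$ and that $n'$ elements of $B(t)$ have $\tau_v>t$. The drift of $U$ is then at most
\[
a\Delta\psi(n+1)-\mu(n-n')\Delta\psi(n)-\mu\psi(1)n'+\frac{a\mu\psi(1)}{N-|S|}\sum_{v\in V}\tau_v\le-1+C\frac KN,
\]
by~\eqref{psi} and~\eqref{sizes}. Moreover $U\ge0$ and $\E'(U(0))\le\psi(d)+C\tau_i+CK/N$. Optional stopping gives $\E'(\zeta_f)\le\psi(d)+C\tau_i+CK/N$. By~\eqref{chi},
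\[
\E'(M_f-1)\le\chi/\beta+C\tau_i+CK/N.
\]
This holds conditionally on all the numbers $A_j$. Summing over the files and using~\eqref{sizes}, we get $\E'(\Sigma)\le\chi N+CK$. Since $|S|\le K$, the lemma follows from~\eqref{jensen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MF}]
By Proposition~\ref{Dom}, the network and the trees can be coupled so that the network contains a closed realization of ${\cal C}$, except with probability at most $\E(1\wedge CK^2/N)$. The marks of the live attempts of ${\cal C}$ are then i.i.d.\ uniform on both sides, and we take them equal. By Lemma~\ref{Loc}, the two families of trajectories are obtained by running on ${\cal C}$ Rule~\eqref{rule} and the limit rule. As long as the two runs agree, their thresholds differ by at most $C/N$. There are at most $K$ live attempts, so
\[
\delta_{N,p}\le2\,\E\left(1\wedge CK^2/N\right).
\]
Theorem~\ref{Tree} gives $\E(K)\le Cp$, and $\E(K^2)\le Cp^2$ if $\E(A^3)<+\infty$. Both upper bounds follow, the first because $1\wedge x\le\sqrt x$.

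For the lower bound, suppose that two of the servers $1,\ldots,p$ share a file at time $0$. When the first of the two fails, both of their states jump. Independent copies of $\overline R$ almost surely have no common jump, so $\delta_{N,p}$ is at least the probability of such a shared file. In cases (a) and (b) respectively, this probability is at least
\[
1-\left(1-\P(A\ge1)\frac{p-1}{N-1}\right)^p\quad\text{and}\quad1-\left(1-\frac{p(p-1)}{N(N-1)}\right)^{\lfloor\beta N\rfloor}.
\]
Both are at least $c(1\wedge p^2/N)$.

Finally, let $\Phi$ be a bounded measurable function of a trajectory. Since the servers are exchangeable and $\delta_{N,2}\to0$, the average of the $\Phi(R_i^N)$ converges in $L^2$ to $\E(\Phi(\overline R))$. Given $\eps>0$, cut $\R_+$ into finitely many intervals, in each of which $\overline R$ jumps with probability at most $\eps$. Apply this convergence to the value of $\phi$ at the left endpoint of each interval, and to the indicator of a jump in it. This gives~\eqref{LLN}.
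\end{proof}

\section{The Exact Rate of Decay of the Network}\label{Decay-sec}
If a file shares no server with another file, its number of copies is a birth and death process absorbed at $0$, by~\eqref{pol}. It jumps from $k$ to $k-1$ at rate $\mu k$, and to $k+1$ at rate $\lambda k\ind{k<d}$. Let $Q$ be its generator restricted to $\{1,\ldots,d\}$. Conjugating the transpose of $Q$ by $\mathrm{diag}(1,\ldots,d)$ gives the matrix $\mu M_\rho$ of~\cite{ARS}, so its largest eigenvalue is $-\theta=-\mu\kappa_d^+(\rho)$.

By the Perron--Frobenius theorem this eigenvalue has a positive row eigenvector $\nu$ and a positive column eigenvector $h$. With $\sum_k\nu(k)=\nu h=1$,
\begin{equation}\label{PF}
e^{tQ}=e^{-\theta t}\left(h\nu+O(e^{-\eps t})\right).
\end{equation}
Summing the coordinates of $\nu Q=-\theta\nu$ gives $\theta=\mu\nu(1)>0$. With $h(0)=0$ and $\Delta h(k)=h(k)-h(k-1)$, the equation $Qh=-\theta h$ reads
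\[
\mu\Delta h(k)=\lambda\ind{k<d}\Delta h(k+1)+\theta h(k)/k.
\]
A downward induction shows that $h$ is increasing. The case $k=1$ then gives $\theta<\mu$.

Let $X^N_k(t)$ be the number of files with $k$ copies, so that $kX_k^N=\sum_iR^N_{i,k}$. Set
\[
x_k(t)=\frac1k\,\E\left(\overline R_k(t)\right),\qquad L(t)=\sum_{k=1}^dx_k(t).
\]

\begin{theorem}[Exact Decay]\label{Decay}
Under Assumption~\ref{Init}, $X^N_k(t)/N$ converges in $L^2$ to $x_k(t)$. There is a constant $c_*>0$ such that, for $1\le k\le d$,
\begin{equation}\label{sharp}
x_k(t)=c_*\nu(k)e^{-\theta t}+O\left(e^{-(\theta+\eps)t}\right).
\end{equation}
In particular $L(t)\sim c_*e^{-\theta t}$. Moreover
\begin{equation}\label{rel}
\lim_{N\to+\infty}\ \sup_{t\ge0}\left|\frac{\E(L^N(t))}{NL(t)}-1\right|=0.
\end{equation}
\end{theorem}

\subsection{Files Sharing a Server}
The proof rests on the fact that competition for bandwidth disappears faster than the files do. Let $n_i$ be the number of files on server $i$, and
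\[
\Gamma=\sum_in_i(n_i-1),\qquad H=\sum_fh(c_f),\qquad H_2=\sum_{f\ne g}h(c_f)h(c_g).
\]
Let $\Omega$ be the generator of the network. If $\phi(0)=0$ and $c_f\ge1$, then
\begin{equation}\label{genf}
\Omega\,\phi(c_f)=Q\phi(c_f)-\lambda\ind{c_f<d}\Delta\phi(c_f+1)\sum_{i\in{\cal A}_f}(1-\pi_{i,f}).
\end{equation}
By~\eqref{pol}, only servers with $n_i\ge2$ contribute to the last term. Consequently
\begin{equation}\label{drift}
\left|\Omega X^N-X^NQ\right|\le C\Gamma,\qquad-\theta H-C\Gamma\le\Omega H\le-\theta H.
\end{equation}

\begin{lemma}\label{Pairs}
Fix $\gamma$ with $\theta<\gamma<\min(\mu,2\theta)$. For all $t\ge0$,
\[
\E(\Gamma(t))\le CNe^{-\gamma t}.
\]
The same bound holds for the mean number of files that share a server with another file at some time in $[t,+\infty)$.
\end{lemma}
\begin{proof}
Failures contribute $-\mu\Gamma$ to $\Omega\Gamma$. A file $f$ lands on a given server $j\notin{\cal A}_f$ at rate at most $\lambda c_f/(N-d)$, and this adds $2n_j$ to $\Gamma$. Since $\sum_{j\notin{\cal A}_f}n_j\le\sum_{g\ne f}c_g$, the upward jumps contribute at most $CH_2/N$.

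Two files jump together only when a common server fails. Furthermore $\Omega h(c_f)\le-\theta h(c_f)$ by~\eqref{genf}, and $\sum_{f\ne g}|{\cal A}_f\cap{\cal A}_g|=\Gamma$. Hence $\Omega H_2\le-2\theta H_2+C\Gamma$. The functions $b_N=\E(\Gamma)/N$ and $y_N=\E(H_2)/N^2$ thus satisfy
\begin{equation}\label{by}
\dot b_N\le-\mu b_N+C_1y_N,\qquad\dot y_N\le-2\theta y_N+C_1b_N/N
\end{equation}
for some constant $C_1$. They are bounded at time $0$ because $\E(A^2)<+\infty$. Let $\xi=C_1/(2\theta-\gamma)$. For $N\ge\xi C_1/(\mu-\gamma)$, the derivative of $b_N+\xi y_N$ is at most $-\gamma(b_N+\xi y_N)$. So both functions are at most $Ce^{-\gamma t}$.

The number of files in the last statement is at most $\Gamma(t)$ plus the sum of the upward jumps of $\Gamma$ after $t$. Its mean is at most $Nb_N(t)+CN\int_t^{\infty}y_N(s)\diff s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Decay}]
By~\eqref{drift} and Lemma~\ref{Pairs},
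\begin{equation}\label{n2}
\E\left(n_1(t)^2\right)\le b_N(t)+C\,\E(H(t))/N\le Ce^{-\theta t}.
\end{equation}
Relation~\eqref{LLN} and a truncation then give $X^N_k(t)/N\to x_k(t)$ in probability. The convergence holds in $L^2$, since $X_k^N/N\le(A_1+\cdots+A_N)/N$, which converges in $L^2$.

Consider the row vector $x^N=\E(X^N)/N$. By~\eqref{drift}, $\dot x^N=x^NQ+r_N$ with $|r_N(t)|\le Ce^{-\gamma t}$. Variation of constants and~\eqref{PF} give, uniformly in $N$,
\begin{equation}\label{unif}
e^{\theta t}x^N(t)=c_N\nu+O(e^{-\eps t}),\qquad c_N=x^N(0)h+\int_0^\infty e^{\theta s}r_N(s)h\diff s.
\end{equation}
As $x^N(t)$ converges for every $t$, the sequence $(c_N)$ has a limit $c_*\ge0$, and~\eqref{sharp} holds.

We now show that $c_*>0$. Let $m(t)=\sum_kkx_k(t)=\lim_N\E(n_1(t))$, and let $z(t)=x(t)h$. These two functions are within constant factors of each other, and $m$ is integrable. Counting all the copies in the network gives
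\[
\frac{\mathrm d}{\mathrm dt}\E(n_1(t))=-\mu\E(n_1(t))+\lambda\,\P(\text{at time $t$, server $1$ holds some $f$ with }c_f<d).
\]
For $t\ge1$ the last probability is at least $ce^{-\mu t}$. Indeed it is enough that server $1$ owns a file $f$ and does not fail before $t$, that $f$ has no attempt in $[t-1,t]$, and that, if $c_f(t-1)=d$, another holder of $f$ fails in $[t-1,t]$. Hence $e^{\mu t}m(t)$ is nondecreasing and tends to infinity.

Let $b=\limsup_Nb_N$. Since $y_N\le\E(H^2)/N^2\to z^2$, the first inequality of~\eqref{by} gives
\[
\frac{b(t)}{m(t)}\le\frac{C}{e^{\mu t}m(t)}+C\int_0^tm(s)\,\frac{e^{\mu s}m(s)}{e^{\mu t}m(t)}\diff s.
\]
This tends to $0$ by dominated convergence. By~\eqref{drift}, $z$ is Lipschitz and, almost everywhere, $\dot z\ge-\theta z-Cb=-(\theta+o(1))z$. Therefore $z(t)\ge e^{-(\theta+o(1))t}$, which contradicts~\eqref{sharp} if $c_*=0$.

Finally, the functions $x^N$ are uniformly Lipschitz and $L(t)\ge\beta e^{-\mu t}$. The convergence in~\eqref{rel} is thus uniform on compact sets. Large values of $t$ are covered by~\eqref{unif}, \eqref{sharp} and $c_N\to c_*>0$.
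\end{proof}

\subsection{The Loss of the Last Files}
\begin{theorem}[Lifetime of the Network]\label{Gumbel}
Let $\sigma_f$ be the time at which file $f$ is lost. Under Assumption~\ref{Init}, the points $\theta\sigma_f-\log(c_*N)$ converge in distribution, on every half-line $(x,+\infty)$, to a Poisson process with intensity $e^{-y}\diff y$. In particular, if $T_N=\max_f\sigma_f$, then for $x\in\R$
\[
\lim_{N\to+\infty}\P\left(\theta T_N-\log(c_*N)\le x\right)=\exp(-e^{-x}).
\]
\end{theorem}
\begin{proof}
Let $t_N=2\log N/(\theta+\gamma)$, so that $Ne^{-\gamma t_N}\to0$ and $Ne^{-\theta t_N}\to+\infty$. Set $Z^N(t)=e^{\theta t}H(t)/N$ and fix $T$. By~\eqref{drift} and Lemma~\ref{Pairs}, the drift part of $Z^N(t_N)-Z^N(T)$ has $L^1$ norm at most $Ce^{-(\gamma-\theta)T}$.

A failure of server $i$ changes $H$ by at most $Cn_i$. A duplication changes it by at most $C$, and duplications occur at rate at most $\lambda\sum_in_i$. By~\eqref{n2}, the martingale part has second moment at most
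\[
\frac CN\int_0^{t_N}e^{2\theta s}\,\E\left(n_1(s)^2\right)\diff s\le C\frac{e^{\theta t_N}}N,
\]
which tends to $0$. Moreover $Z^N(T)$ converges in probability to $e^{\theta T}z(T)$, and this tends to $c_*$ as $T\to+\infty$. Hence $Z^N(t_N)\to c_*$ in probability.

By Lemma~\ref{Pairs}, with probability tending to $1$ no server holds two files after time $t_N$. As long as this is so, the processes $(c_f(t))$ have the jump rates of independent birth and death processes with generator $Q$. They can therefore be coupled with such processes on $[t_N,+\infty)$, outside an event of vanishing probability.

Let $t(x)=(\log(c_*N)+x)/\theta$. Then $t(x)-t_N\to+\infty$. Given the state at $t_N$, the independent processes survive until $t(x)$ with probabilities that tend uniformly to $0$. By~\eqref{PF}, the sum of these probabilities is
\[
(1+o(1))H(t_N)e^{-\theta(t(x)-t_N)}=(1+o(1))\frac{Z^N(t_N)}{c_*}\,e^{-x},
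\]
which converges in probability to $e^{-x}$ for each $x$. The Poisson limit theorem for independent rare events concludes the proof.
\end{proof}

\section{The Case of Three or More Copies}\label{NM-sec}
At a late time, a typical file has no competitor on its servers. A file whose initial holders have all survived still has competitors with probability bounded below. For $d\ge3$ the current state of a server cannot tell these two situations apart, whereas its past can.

\begin{theorem}\label{NM}
Let $d\ge3$, let $\pi$ be the priority policy, and assume that $\P(A=1)>0$, as in case \textup{(b)}. Then $(\overline R(t))$ is not a Markov process, even with time-dependent transitions.
\end{theorem}
\begin{proof}
Let $e_k$ be the $k$th unit vector of $\N^d$. Let ${\cal O}_t$ be the set of paths equal to $e_d$ on $[0,t]$. Let ${\cal E}_t$ be the set of paths at $e_d$ at time $t$ whose next two jumps occur before $t+1$ and lead to $e_{d-1}$ and back to $e_d$.

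On $\{R_1^N(t)=e_d\}$, let $f$ be the file of server $1$. Let $E^*$ be the event that $R_1^N$ would belong to ${\cal E}_t$ if all the other files were deleted at time $t$, the clocks and the slots being unchanged. Given the past at time $t$, its probability is a constant $\alpha$ that depends neither on $t$ nor on $N$.

By Lemma~\ref{Pairs} and exchangeability, the probability that a file held by server $1$ at time $t$ shares a server at some time in $[t,+\infty)$ is at most $Ce^{-\gamma t}$. Hence
\[
\left|\P(R^N_1\in{\cal E}_t)-\alpha\,\P(R^N_1(t)=e_d)\right|\le Ce^{-\gamma t}.
\]
Moreover $\P(R_1^N(t)=e_d)\ge d\,x^N_d(t)-b_N(t)$. Theorems~\ref{MF} and~\ref{Decay} now give
\begin{equation}\label{typ}
\lim_{t\to+\infty}\P\left(\overline R\in{\cal E}_t\mid\overline R(t)=e_d\right)=\alpha.
\end{equation}

Since $\pi_{i,f}\le1$, the event $\{R_1^N\in{\cal E}_t\}$ is contained in $E^*$. Let $B_t$ be the event that, at time $t$, some holder $j\ne1$ of $f$ has a file $g$ with a single copy. On $B_t$, the following happens during $[t,t+1]$ with conditional probability at least $c$:
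\begin{itemize}
\item exactly one holder of $f$ fails, and it is neither $1$ nor $j$;
\item $g$ has no attempt;
\item $f$ has exactly one attempt, after this failure, with a label outside ${\cal A}_f(t)$ and a mark $u$ such that $d-2<u(N-d+1)/(\lambda N)<d-1$.
\end{itemize}
Then $E^*$ occurs. But $g$ has priority on $j$, because $d-1\ge2$, so the attempt is refused in the actual network. Consequently
\begin{equation}\label{gap}
\P(R_1^N\in{\cal O}_t\cap{\cal E}_t)\le\alpha\,\P(R_1^N\in{\cal O}_t)-c\,\P(R_1^N\in{\cal O}_t,\,B_t).
\end{equation}

If $R_1^N\in{\cal O}_t$, none of the $d$ initial holders of $f$ fails before $t$. Thus $\P(R_1^N\in{\cal O}_t)\le e^{-d\mu t}$. For $t\ge1$, consider the following event for the cluster of one tree:
\begin{itemize}
\item the root has no foreign file and owns exactly one file $f$;
\item the $d$ initial holders of $f$ do not fail before $t$, and $f$ has an attempt before time $1$, so that they are open;
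\item the second holder of $f$ owns a file $g$, and no interval of $g$ but the first contains $t$.
\end{itemize}
An $M/M/\infty$ queue started at $d-1$ is empty at time $t\ge1$ with probability bounded below. So this event has probability at least $ce^{-d\mu t}$. A closed realization of such a cluster forces $R_1^N\in{\cal O}_t$ and $B_t$. By Proposition~\ref{Dom},
\[
\liminf_{N\to+\infty}\P(R_1^N\in{\cal O}_t,\,B_t)\ge ce^{-d\mu t}.
\]
Letting $N$ go to infinity in~\eqref{gap}, we obtain $\P(\overline R\in{\cal E}_t\mid\overline R\in{\cal O}_t)\le\alpha-c$ for all $t\ge1$. For a Markov process this conditional probability would equal the one in~\eqref{typ}, a contradiction.
\end{proof}

\end{document}
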